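\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\IDes}{IDes}
\DeclareMathOperator{\maj}{maj}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\AndI}{\mathrm{And}^{I}}
\newcommand{\AndII}{\mathrm{And}^{I\!I}}
\newcommand{\all}{\mathbin{\lozenge}}
\newcommand{\up}{\mathbin{\vartriangle}}
\newcommand{\dn}{\mathbin{\triangledown}}

\title[Inverse descents of Andr\'e and simsun permutations]
{A short bijective proof of the inverse descent theorem for
Andr\'e and simsun permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

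\begin{abstract}
Han, Ji and Xiong proved that $(\ides,\des,\maj)$ has the same distribution
on Andr\'e I, Andr\'e II and simsun permutations. Their proof passes through
refinements of Stanley's shuffle theorem. We give a short, self-contained
proof that needs no shuffle theorem. It rests on one formula for the number
of inverse descents of a permutation split at its least letter. The formula
yields explicit bijections among the three families that preserve both the
tree shape and the number of inverse descents. In particular, we obtain the
bijection between the two kinds of Andr\'e permutations that Han, Ji and
Xiong asked for.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Euler numbers} $E_n$, given by
$\sum_{n\ge0}E_nx^n/n!=\sec x+\tan x$, count alternating permutations by a
theorem of Andr\'e \cite{Andre}. This paper concerns three other families
that they count: the two kinds of Andr\'e permutations, which go back to
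Foata and Sch\"utzenberger \cite{FS}, and the simsun permutations of Simion
and Sundaram \cite{Sundaram}.

A \emph{permutation} is a finite word of distinct integers, and
$\mathfrak S_n$ is the set of those whose letters are $[n]=\{1,\dots,n\}$.
The \emph{pattern} of a permutation of length $n$ is the element of
$\mathfrak S_n$ whose letters are in the same relative order.

Every permutation of length at most one is both \emph{Andr\'e I} and
\emph{Andr\'e II}. Write a longer permutation as $x\,m\,y$, where $m$ is its
least letter. It is Andr\'e~I if $x$ and $y$ are Andr\'e~I and $\max(xy)$
occurs in $y$. It is Andr\'e~II if $x$ and $y$ are Andr\'e~II and $\min(xy)$
occurs in $y$. The corresponding subsets of $\mathfrak S_n$ are denoted by
$\AndI_n$ and $\AndII_n$.

A \emph{double descent} consists of three adjacent letters in decreasing
order. Let $u_{\le c}$ be the subword of $u$ formed by the letters not
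exceeding $c$, and call $u$ \emph{admissible} if no $u_{\le c}$ has a double
descent. As in \cite{HJX}, the set $\RS_n$ of \emph{simsun permutations}
consists of the admissible elements of $\mathfrak S_n$ that end with $n$.
Being Andr\'e~I, Andr\'e~II or admissible depends only on the pattern. For
$n=4$ the three families are
\begin{align*}
\AndI_4&=\{1234,\ 1324,\ 2134,\ 2314,\ 3124\},\\
\AndII_4&=\{1234,\ 1423,\ 3124,\ 3412,\ 4123\},\\
\RS_4&=\{1234,\ 1324,\ 2134,\ 2314,\ 3124\}.
\end{align*}

For $\mu\in\mathfrak S_n$, let $\Des(\mu)=\{i\in[n-1]:\mu_i>\mu_{i+1}\}$.
The size of this set is $\des(\mu)$ and the sum of its elements is
$\maj(\mu)$. The set of \emph{inverse descents} is
\[
\IDes(\mu)=\Des(\mu^{-1})
=\{i\in[n-1]: i+1\text{ is to the left of }i\text{ in }\mu\},
\]
and its size is $\ides(\mu)$. Chow and Shiu \cite{CS} showed that $\des$ has
the same distribution on Andr\'e and simsun permutations. Han, Ji and Xiong
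strengthened this as follows.

\begin{Theorem}[{\cite[Theorem 1]{HJX}}]\label{th:main}
For every $n\ge1$, the polynomial
\[
\sum_{\mu\in X}s^{\ides(\mu)}t^{\des(\mu)}q^{\maj(\mu)}
\]
is the same for $X=\AndI_n$, $X=\AndII_n$ and $X=\RS_n$.
\end{Theorem}

Their proof fixes the tree shape and then has two parts. The two Andr\'e
families are compared by means of refinements of Stanley's shuffle theorem
\cite{Stanley}, proved by a case analysis of the insertion bijection of Ji
and Zhang \cite{JZ}. Simsun and Andr\'e~II permutations are compared by a
separate argument that relabels trees. A direct bijection for the first part
is left as an open problem in \cite[Section~1]{HJX}.

We also fix the tree shape (Section~2), and then derive both parts from a
single bijection on ordinary permutations (Sections~3 and~4). We state it in
the notation of \cite{HJX}. Let $\sigma\in\mathfrak S_j$ and
$\tau\in\mathfrak S_k$, where $j\ge0$ and $k\ge1$, and put $n=j+k+1$. Let
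$\sigma\all\tau$ be the set of all $\sigma'1\tau'\in\mathfrak S_n$ such that
$\sigma'$ has pattern $\sigma$ and $\tau'$ has pattern $\tau$. Set
\[
\sigma\up\tau=\{\sigma'1\tau'\in\sigma\all\tau: n\in\tau'\},\qquad
\sigma\dn\tau=\{\sigma'1\tau'\in\sigma\all\tau: 2\in\tau'\}.
\]

\begin{Theorem}\label{th:general}
Let $j\ge0$ and $k\ge1$. Suppose that $\sigma,\hat\sigma\in\mathfrak S_j$
and $\tau,\hat\tau\in\mathfrak S_k$ satisfy
$\ides(\sigma)=\ides(\hat\sigma)$ and $\ides(\tau)=\ides(\hat\tau)$. Then
there is an explicit bijection
\[
\Gamma\colon\ \sigma\up\tau\longrightarrow\hat\sigma\dn\hat\tau
\]
that preserves $\ides$.
\end{Theorem}

The equality of distributions implied by Theorem~\ref{th:general} is
\cite[Corollary~8]{HJX}, the step for which the shuffle refinements are
needed there. Our observation is that an element of $\sigma\all\tau$ is
described by two sets, and that its $\ides$ depends only on their sizes and
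on how many inverse descents of $\sigma$ and $\tau$ they miss. The map
$\Gamma$ simply renames the elements of these sets.

The other ingredients have earlier sources. The reduction to tree shapes and
the induction on Andr\'e permutations follow \cite{HJX}. The binary word in
Section~3 and the decomposition of simsun permutations in Section~4 appear
in a later paper of the same authors \cite[Section~2]{HJX2}, on descents,
major index and inversions. Describing a binary word by two sets is the
classical encoding of a lattice path by its turns; see Krattenthaler
\cite{Kratt}. Bijections that move the descents of the permutations being
shuffled were used by Goulden \cite{Goulden} and by Baker-Jarvis and Sagan
\cite{BS}, and $\Gamma$ is in that spirit. For the general theory of
shuffle-compatibility see Gessel and Zhuang \cite{GZ}, and for shuffles with
a prescribed first letter see Grinberg \cite{Grinberg}. No result from these
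papers is assumed below.

\section{Tree shapes}

In this section we reduce Theorem~\ref{th:main} to a statement about
permutations of one shape.

A \emph{binary tree} $T$ is either empty or consists of a root, a left
subtree $T^l$ and a right subtree $T^r$, which are again binary trees. The
\emph{shape} of the empty permutation is the empty tree. If
$\mu=\sigma'1\tau'\in\mathfrak S_n$, and $\sigma',\tau'$ have patterns
$\sigma,\tau$, then the shape of $\mu$ is the tree whose left and right
subtrees are the shapes of $\sigma$ and $\tau$. This is the increasing binary
tree of $\mu$ with its labels erased. If $\sigma$ has length $j$, then
\[
\Des(\mu)=\Des(\sigma)\cup\bigl(\{j\}\setminus\{0\}\bigr)
\cup\{i+j+1:i\in\Des(\tau)\}.
\]
By induction, the shape of $\mu$ determines $\Des(\mu)$, and hence
$\des(\mu)$ and $\maj(\mu)$.

For a tree $T$ with $n$ vertices, let $\AndI(T)$, $\AndII(T)$ and $\RS(T)$
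be the sets of permutations of shape $T$ in $\AndI_n$, $\AndII_n$ and
$\RS_n$. Summing over $T$, we see that Theorem~\ref{th:main} follows from
the next result, a bijective form of \cite[Theorem~7]{HJX}.

\begin{Theorem}\label{th:shape}
For every nonempty binary tree $T$ there are explicit $\ides$-preserving
bijections
\[
\text{\rm(a)}\quad\Phi\colon\AndI(T)\to\AndII(T),\qquad
\text{\rm(b)}\quad\Theta\colon\RS(T)\to\AndII(T).
\]
\end{Theorem}

Both maps are built by induction on the number $n$ of vertices. On
permutations of length at most one, we take them to be the identity. If
$n\ge2$ and $T^r$ is empty, then every permutation of shape $T$ ends with
$1$, so all three sets are empty. \emph{From now on we assume that $T^r$ is
nonempty.} The definition of Andr\'e permutations then says that
\begin{equation}\label{eq:andre}
\AndI(T)=\bigsqcup_{\substack{\sigma\in\AndI(T^l)\\ \tau\in\AndI(T^r)}}
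\sigma\up\tau,
\qquad
\AndII(T)=\bigsqcup_{\substack{\hat\sigma\in\AndII(T^l)\\
\hat\tau\in\AndII(T^r)}}\hat\sigma\dn\hat\tau .
\end{equation}

\section{A bijection on ordinary permutations}

We first show how Theorem~\ref{th:general} gives part (a), and then
construct $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{th:shape}\,{\rm(a)}]
By induction, $(\sigma,\tau)\mapsto(\Phi(\sigma),\Phi(\tau))$ is a bijection
between the two index sets in \eqref{eq:andre}, and it preserves $\ides$ in
each coordinate. On the block $\sigma\up\tau$, define $\Phi$ to be
\[
\Gamma\colon\ \sigma\up\tau\longrightarrow\Phi(\sigma)\dn\Phi(\tau).
\]
By Theorem~\ref{th:general}, these maps together form an $\ides$-preserving
bijection from $\AndI(T)$ to $\AndII(T)$.
\end{proof}

Now fix $\sigma\in\mathfrak S_j$ and $\tau\in\mathfrak S_k$ with $j,k\ge1$,
and let $n=j+k+1$.

\begin{Definition}[The cut sets]
For $\mu=\sigma'1\tau'\in\sigma\all\tau$, let $w=w_2w_3\cdots w_n$ be the
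word with $w_i=L$ if $i\in\sigma'$ and $w_i=R$ if $i\in\tau'$. At the end of
each maximal run of $L$'s, record the number $a$ of $L$'s and the number $b$
of $R$'s read so far. The \emph{cut sets} of $\mu$ are the set $A$ of all
recorded values $a$ and the set $B$ of all recorded values $b$.
\end{Definition}

For example, $\mu=326\,1\,547$ has $w=LLRRLR$, $A=\{2,3\}$ and $B=\{0,2\}$.

\begin{Proposition}\label{pr:cuts}
The map $\mu\mapsto(A,B)$ is a bijection from $\sigma\all\tau$ onto the set
of pairs satisfying
\[
j\in A\subseteq[j],\qquad B\subseteq\{0,1,\dots,k\},\qquad |A|=|B|.
\]
We have $\mu\in\sigma\up\tau$ if and only if $k\notin B$, and
$\mu\in\sigma\dn\tau$ if and only if $0\notin B$. Moreover,
\begin{equation}\label{eq:key}
\ides(\mu)=|A|+|\IDes(\sigma)\setminus A|+|\IDes(\tau)\setminus B|.
\end{equation}
\end{Proposition}

\begin{proof}
A permutation is determined by its pattern and its set of letters. Hence
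$\mu\mapsto w$ is a bijection onto the words with $j$ letters $L$ and $k$
letters $R$. Each such word has a unique expression
\[
R^{b_1}L^{a_1}\,R^{b_2-b_1}L^{a_2-a_1}\cdots
R^{b_p-b_{p-1}}L^{a_p-a_{p-1}}\,R^{k-b_p}
\]
with $1\le a_1<\dots<a_p=j$ and $0\le b_1<\dots<b_p\le k$, and every such
pair of sequences occurs. Here $A=\{a_1,\dots,a_p\}$ and
$B=\{b_1,\dots,b_p\}$, which proves the first claim. The second claim holds
because $w_n=R$ exactly when $b_p<k$, and $w_2=R$ exactly when $b_1>0$.

To prove \eqref{eq:key}, sort the integers $i\in[n-1]$ into four classes.
\begin{itemize}
\item \emph{$i+1$ lies in $\sigma'$ and $i$ does not.} Then $i$ is an
inverse descent. There is one such $i$ for each run of $L$'s, so this class
contributes $|A|$.
\item \emph{$i+1$ lies in $\tau'$ and $i$ does not.} Then $i$ is not an
inverse descent.
\item \emph{Both lie in $\sigma'$.} For $a\in[j-1]$, the $a$th and $(a+1)$st
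smallest letters of $\sigma'$ are consecutive integers exactly when
$a\notin A$. The larger is to the left of the smaller exactly when
$a\in\IDes(\sigma)$. This class contributes $|\IDes(\sigma)\setminus A|$.
\item \emph{Both lie in $\tau'$.} For $b\in[k-1]$, the $b$th and $(b+1)$st
smallest letters of $\tau'$ are consecutive integers exactly when
$b\notin B$. In the same way, this class contributes
$|\IDes(\tau)\setminus B|$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
If $j=0$, each of the two sets has one element, and these elements have
$\ides(\tau)=\ides(\hat\tau)$ inverse descents.

Let $j\ge1$. The sets $\IDes(\sigma)$ and $\IDes(\hat\sigma)$ are subsets of
$[j-1]$ of equal size, and $\IDes(\tau)$ and $\IDes(\hat\tau)$ are subsets of
$[k-1]$ of equal size. So there are bijections
\begin{align*}
f&\colon[j]\to[j] &&\text{with } f(\IDes(\sigma))=\IDes(\hat\sigma),\\
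g&\colon\{0,\dots,k-1\}\to\{1,\dots,k\}
&&\text{with } g(\IDes(\tau))=\IDes(\hat\tau).
\end{align*}
We specify each of them uniquely by requiring it to be increasing on the
inverse descent set and on its complement. Then $f(j)=j$, since $j$ is the
largest element of both complements.

If $\mu\in\sigma\up\tau$ has cut sets $(A,B)$, let $\Gamma(\mu)$ be the
element of $\hat\sigma\dn\hat\tau$ with cut sets
\[
\bigl(f(A),\,g(B)\bigr).
\]
By Proposition~\ref{pr:cuts}, $\Gamma$ is well defined, and $f^{-1}$ and
$g^{-1}$ define its inverse. It leaves each of the three terms on the right
of \eqref{eq:key} unchanged.
\end{proof}

For example, $\Phi(213)=312$. The Andr\'e~I permutation $\mu=3261547$ has
$\sigma=\tau=213$, so we take $\hat\sigma=\hat\tau=312$. Since
$\IDes(213)=\{1\}$ and $\IDes(312)=\{2\}$, the map $f$ sends $1,2,3$ to
$2,1,3$, and $g$ sends $0,1,2$ to $1,2,3$. The cut sets $(\{2,3\},\{0,2\})$
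become $(\{1,3\},\{1,3\})$, whose word is $RLRRLL$. Thus $\Phi(\mu)=7361524$.
Both permutations have descent set $\{1,3,5\}$ and four inverse descents.

\begin{Remark}
The closed formulas of \cite[Theorem~2]{HJX} are not needed here, but they
also follow from \eqref{eq:key}. Let $j,k\ge1$, and let $D=\IDes(\sigma)$
and $E=\IDes(\tau)$ have sizes $j'$ and $k'$. A pair with
$j\in A\subseteq[j]$ and $B\subseteq\{0,\dots,k-1\}$ is equivalent to the
pair of disjoint unions
\[
U=(D\setminus A)\sqcup(B\setminus E),\qquad
V=\bigl(A\setminus(D\cup\{j\})\bigr)\sqcup(E\setminus B).
\]
These are arbitrary subsets of fixed sets of sizes $k-k'+j'$ and
$j-j'+k'-1$. The condition $|A|=|B|$ reads $|U|-|V|=j'-k'+1$, and then
\eqref{eq:key} reads $\ides(\mu)=k'+|U|$. Hence exactly
\[
\binom{k-k'+j'}{d-k'}\binom{j-j'+k'-1}{d-j'-1}
\]
elements of $\sigma\up\tau$, and equally many of $\sigma\dn\tau$, have
$\ides=d$. For $\sigma\all\tau$ the set $B$ has one more element available,
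so $k$ is replaced by $k+1$.
\end{Remark}

\section{From simsun permutations to Andr\'e II permutations}

It remains to decompose $\RS(T)$ as in \eqref{eq:andre}. The following
statement is equivalent to \cite[Proposition~2.3(d)]{HJX2}. For completeness
we include a proof, which is essentially the one given there.

\begin{Proposition}\label{pr:simsun}
If $T^r$ is nonempty, then
\begin{equation}\label{eq:simsun}
\RS(T)=\bigsqcup_{\substack{\sigma\in\AndII(T^l)\\ \tau\in\RS(T^r)}}
\sigma\up\tau .
\end{equation}
\end{Proposition}

\begin{proof}
We first show, by induction on the length, that \emph{a permutation $u$ with
positive letters is Andr\'e~II if and only if $u0$ is admissible}. Both
conditions hold when $u$ has length at most one. Otherwise write $u=xmy$
with $m=\min(u)$. Only $c\ge m$ needs to be considered, and then
\[
(u0)_{\le c}=x_{\le c}\,m\,y_{\le c}\,0 .
\]
No double descent starts at $m$, because only one letter is smaller than
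$m$. So a double descent lies in $x_{\le c}\,m$, lies in $y_{\le c}\,0$, or
has $m$ as its middle letter. The last case occurs exactly when $x_{\le c}$
is nonempty and $y_{\le c}$ is empty, and this happens for some $c$ exactly
when $\min(xy)$ lies in $x$. Therefore $u0$ is admissible if and only if
$xm$ and $y0$ are admissible and $\min(xy)$ lies in $y$. As $xm$ has the same
pattern as $x0$, the induction hypothesis turns this into the definition of
an Andr\'e~II permutation.

Now let $\mu=\sigma'1\tau'\in\mathfrak S_n$ have shape $T$. In any
$\mu_{\le c}$, the letter $1$ can only be the last letter of a double
descent. Hence $\mu$ is admissible if and only if $\sigma'1$ and $\tau'$ are.
Since $\sigma'1$ has the same pattern as $\sigma'0$, it is admissible if and
only if $\sigma'$ is Andr\'e~II. Finally, $\mu$ ends with $n$ if and only if
$n\in\tau'$ and $\tau'$ ends with its largest letter. This proves
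\eqref{eq:simsun}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shape}\,{\rm(b)}]
By induction, $(\sigma,\tau)\mapsto(\sigma,\Theta(\tau))$ is a bijection from
the index set in \eqref{eq:simsun} to that of $\AndII(T)$ in
\eqref{eq:andre}, and it preserves $\ides$ in each coordinate. On the block
$\sigma\up\tau$, define $\Theta$ to be
\[
\Gamma\colon\ \sigma\up\tau\longrightarrow\sigma\dn\Theta(\tau).
\]
By Theorem~\ref{th:general}, this is an $\ides$-preserving bijection from
$\RS(T)$ to $\AndII(T)$. Theorems~\ref{th:shape} and~\ref{th:main} are now
proved.
\end{proof}

For example, the simsun permutation $6251437$ has $\sigma=312$, $\tau=213$
and cut sets $(\{1,3\},\{0,2\})$. Here $\Theta(\tau)=312$, and the cut sets
become $(\{1,3\},\{1,3\})$. Thus $\Theta(6251437)=7361524=\Phi(3261547)$.

\begin{Remark}
We do not claim the map $\Theta$ as new. When its recursion is unwound, it
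is the tree relabelling $\Omega$ of \cite[Section~4]{HJX}, although this fact
is not used above. The gain in part (b) is that bijectivity and the
preservation of $\ides$ need no argument beyond Theorem~\ref{th:general}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Andre}
D.~Andr\'e, Sur les permutations altern\'ees,
\emph{J. Math. Pures Appl.} (3) 7 (1881), 167--184.

\bibitem{BS}
D.~Baker-Jarvis and B.~E. Sagan, Bijective proofs of shuffle compatibility
results, \emph{Adv. in Appl. Math.} 113 (2020), 101973; arXiv:1906.07270.

\bibitem{CS}
C.-O. Chow and W.~C. Shiu, Counting simsun permutations by descents,
\emph{Ann. Comb.} 15 (2011), 625--635.

\bibitem{FS}
D.~Foata and M.-P. Sch\"utzenberger, Nombres d'Euler et permutations
alternantes, in \emph{A Survey of Combinatorial Theory}, North-Holland,
Amsterdam, 1973, 173--187.

\bibitem{GZ}
I.~M. Gessel and Y.~Zhuang, Shuffle-compatible permutation statistics,
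\emph{Adv. Math.} 332 (2018), 85--141.

\bibitem{Goulden}
I.~P. Goulden, A bijective proof of Stanley's shuffling theorem,
\emph{Trans. Amer. Math. Soc.} 288 (1985), 147--160.

\bibitem{Grinberg}
D.~Grinberg, Shuffle-compatible permutation statistics II: the exterior peak
set, \emph{Electron. J. Combin.} 25(4) (2018), P4.17; arXiv:1806.04114.

\bibitem{HJX}
G.-N. Han, K.~Q. Ji and H.~Xiong, Inverse descent statistic for Andr\'e and
simsun permutations, arXiv:2511.12549 (2025).

\bibitem{HJX2}
G.-N. Han, K.~Q. Ji and H.~Xiong, On the distributions of the statistics
(des, maj, inv) over several classes of permutations, arXiv:2606.07990
(2026).

\bibitem{JZ}
K.~Q. Ji and D.~T.~X. Zhang, Some refinements of Stanley's shuffle theorem,
\emph{J. Combin. Theory Ser. A} (2024).

\bibitem{Kratt}
C.~Krattenthaler, The enumeration of lattice paths with respect to their
number of turns, in \emph{Advances in Combinatorial Methods and Applications
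to Probability and Statistics} (N.~Balakrishnan, ed.), Birkh\"auser, Boston,
1997, 29--58.

\bibitem{Stanley}
R.~P. Stanley, Ordered structures and partitions,
\emph{Mem. Amer. Math. Soc.} 119 (1972).

\bibitem{Sundaram}
S.~Sundaram, The homology of partitions with an even number of blocks,
\emph{J. Algebraic Combin.} 4 (1995), 69--92.

\end{thebibliography}

\end{document}
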